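# The Null Distribution of the Engle–Granger Cointegration Test

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Engle–Granger test applies a unit root test to the residuals of a regression of one integrated series on $k$ others. Its limiting null distributions have been known as Brownian functionals since 1990, but for $k\ge1$ they have been evaluated by simulation. We determine them for every $k$ and every polynomial trend. First, we find the law of the whole normalised residual process: it is an explicit mixture of Gaussian processes, each with one size-biased coordinate. Next, we write the joint Laplace transform of the ingredients of the test statistics as a single integral of elementary functions and invert it. This extends White's 1958 formula from $k=0$ to all $k$. Finally, we obtain the exact asymptotics of the rejection tails, including the constants.

## 1. Introduction

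Let $B_0,\dots,B_k$ be independent standard Brownian motions on $[0,1]$ and let $r\ge-1$ be an integer. Let $W_j$ be $B_j$ minus its $L^2$ projection onto the polynomials of degree at most $r$. Thus $r=-1,0,1$ correspond to no deterministic term, a constant, and a constant with a linear trend. Let $\hat\beta\in\mathbb R^k$ be the least squares coefficient of $W_0$ on $W_1,\dots,W_k$. The *normalised residual* is
$$
R=\frac{W_0-\sum_{j=1}^k\hat\beta_jW_j}{\sqrt{1+|\hat\beta|^2}}. \tag{1.1}
$$

### The Null Distributions.

Put
$$
A=\int_0^1R(t)^2dt,\qquad X=R(1)^2-R(0)^2,\qquad Z_\alpha=\frac{X-1}{2A},\qquad Z_t=\frac{X-1}{2\sqrt A}.
$$
These variables govern the residual-based tests of Engle and Granger [EG87]. Phillips and Ouliaris [PO90] showed that, without cointegration, the coefficient statistic $\hat Z_\alpha$ converges in law to $Z_\alpha$, while $\hat Z_t$ and the augmented Dickey–Fuller statistic converge to $Z_t$. See [Han92] for trends. The numerator is usually written as a stochastic integral, which equals $(X-1)/2$ by Itô's formula. We use these limit theorems only as motivation.

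For $k\ge1$ the process $R$ is not Gaussian, and its definition involves the inverse of a random $k\times k$ matrix. The problem is to find the laws of $Z_\alpha$ and $Z_t$ nevertheless.

### Contributions.

Let $K$ be the covariance operator of $W_0$, with positive eigenvalues $\lambda_i$ and unit eigenfunctions $\phi_i$, and let $D(z)=\prod_i(1+z\lambda_i)$. The following results hold for all $k$ and $r$.

1. We identify the law of the process $R$:
$$
R\stackrel d=\sum_i\frac{\sqrt{\lambda_i}}{1+S\lambda_i}\,\xi_i\phi_i .
$$
Here $S$ is the $(k+1)$-th smallest of independent variables $\tau_i$ with $\mathbf P(\tau_i>s)=(1+s\lambda_i)^{-1}$. Given the $\tau_i$, the $\xi_i$ are independent and standard normal, except that the one with $\tau_i=S$ has density $x^2e^{-x^2/2}/\sqrt{2\pi}$. This holds for any Gaussian covariance, so it also covers finite samples.

2. We express $\mathbf E[e^{-\theta A-\eta X}]$ as a single integral of elementary functions. For example,
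$$
\mathbf E\big[e^{-q^2A/2}\big]=\int_0^\infty\frac{(xy)^k\,(\chi(x)+\chi(y))}{\sqrt{D(x^2)D(y^2)}}\,dy,\qquad x=y+q,
$$
where $\chi=\sum_\nu\chi_\nu$ is given by (3.2). The distribution functions of $Z_\alpha$ and $Z_t$ are then a double and a triple integral, whatever the value of $k$.

3. We prove that, as $c\to\infty$,
$$
\mathbf P(Z_t\le-c)\sim C_{k,r}\,c^{2k+2r+1}e^{-c^2/2}
$$
with an explicit constant, and we give the corresponding result for $Z_\alpha$. Each additional regressor multiplies the order of this tail by $c^2$, as does each additional trend term.

### Previous Work.

The case $k=0$ is the Dickey–Fuller problem, which has a complete analytic theory. White [Whi58] computed the joint transform of $(A,X)$ for $r=-1$, and Evans and Savin [ES81] inverted it numerically. Nabeya and Tanaka [NT90] treated constants and trends by Fredholm determinants. Abadir [Aba93, Aba95] derived series and tail expansions for both statistics when $r=-1$.

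For $k\ge1$, critical values were simulated in [EG87, EY87, PO90]. The standard source is now MacKinnon's response surfaces [Mac96, Mac10], which are fitted to simulations, and current work on related tests proceeds in the same way [KV26]. The closest analytic result is that of Abadir and Larsson [AL96]. They give the joint moment generating function of the full matrices of sample moments of a vector autoregression. Recovering $Z_t$ from it requires an inversion in order $k^2$ variables. We know of no earlier reduction to integrals of bounded dimension, and of no sharp tail asymptotics for any $k\ge1$.

Our first step uses the orthogonal invariance of a vector of i.i.d. Gaussian paths. This symmetry was used to obtain exact laws by Ernst, Rogers and Zhou [ERZ25] and Pillai [Pil26] for sample correlations of two or three paths, and by Dela Cruz and Oberhauser [DO26] for the matrix of Lévy areas. None of these papers determines the law of the residual process.

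Three other ingredients have precedents. Dereziński, Liang, Liao and Mahoney [DLLM20] showed that projecting off a random subspace acts, approximately and on average, like $(1+sK)^{-1}$ for a deterministic $s$. The variables $\tau_i$ are the ranking variables of Rosén's Pareto sampling [Ros97]. The eigenvalues of detrended Brownian motion go back to MacNeill [McN78]; see also [AiL14].

### Outline of this Article.

Section 2 derives the law of the residual for a general covariance. Section 3 specialises to Brownian motion and gives the transform and the distribution functions. Section 4 proves the tail asymptotics, and Section 5 lists questions that remain. The appendix contains standard identities and the spectral computation.

### Notation and conventions.

We write $W$ for a copy of $W_0$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Hilbert space inner product and norm. The letter $C$ denotes constants that depend only on $k$ and $r$.

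| Symbol | Meaning |
|---|---|
| $e_k$ | $k$-th elementary symmetric function of the $\lambda_j$ |
| $e_k^{(i)}$ | the same, with $\lambda_i$ omitted |
| $T$ | the bounded operator with $T\phi_i=e_k^{(i)}\phi_i$ and $T=0$ on $\ker K$ |
| $[z^k]f$ | coefficient of $z^k$ in $f$ |
| $[f]_k$ | Taylor polynomial of $f$ at $0$ of degree $k$, with $[f]_{-1}=0$ |
| $J_\nu,\ I_\nu$ | Bessel and modified Bessel functions |

## 2. The Residual as a Gaussian Mixture

In this section $W_0,\dots,W_k$ are i.i.d. centred Gaussian elements of a separable Hilbert space. Their covariance $K$ has rank at least $k+1$, and $R$ is defined by (1.1). We obtain:

i. the density of $R$ with respect to the law of $W$;

ii. a mixture representation of $R$;

iii. the characteristic function of any quadratic form of $R$ in finite dimensions.

### 2.1. The Law of the Residual

**Theorem 2.1 (Density of the residual).** *For every measurable $F\ge0$ we have $\mathbf E[F(R)]=\mathbf E[F(W)\varrho(W)]$, where*
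$$
\varrho(w)=\int_0^\infty s^k\,\langle w,(1+sK)Tw\rangle\,\exp\Big(-s\|w\|^2-\frac{s^2}2\langle w,Kw\rangle\Big)\,ds. \tag{2.1}
$$

The exponent is quadratic in $w$, and it completes a square with the Gaussian precision: $\lambda^{-1}+2s+s^2\lambda=(1+s\lambda)^2/\lambda$. This gives the following description.

**Corollary 2.2 (Mixture representation).** *Let $\tau_i$ be independent with $\mathbf P(\tau_i>s)=(1+s\lambda_i)^{-1}$, and let $S=\tau_{i^*}$ be the $(k+1)$-th smallest of them. Given $(S,i^*)$, let the $\xi_i$ be independent, standard normal for $i\ne i^*$, and with density $x^2e^{-x^2/2}/\sqrt{2\pi}$ for $i=i^*$. Then*
$$
R\stackrel d=\sum_i\frac{\sqrt{\lambda_i}}{1+S\lambda_i}\,\xi_i\phi_i .
$$

*Proof.* The order statistics exist because $\sum_i\mathbf P(\tau_i\le s)<\infty$. Weighting the law of $W$ by the exponential in (2.1) gives $D(s)^{-1}$ times the law of $Y_s=\sum_i\sqrt{\lambda_i}(1+s\lambda_i)^{-1}g_i\phi_i$, where the $g_i$ are i.i.d. standard normal. Hence
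$$
\mathbf E[F(R)]=\sum_i\int_0^\infty\frac{\lambda_i}{(1+s\lambda_i)^2}\cdot\frac{s^ke_k^{(i)}}{\prod_{j\ne i}(1+s\lambda_j)}\cdot\mathbf E\big[g_i^2F(Y_s)\big]\,ds .
$$
The first factor is the density of $\tau_i$. The second is the probability that exactly $k$ of the other $\tau_j$ are below $s$. $\square$

*Proof of Theorem 2.1.* Put $n=k+1$ and $\mathbf W=(W_0,\dots,W_k)^\top$. Let $M=(\langle W_i,W_j\rangle)$, which is almost surely invertible, and let $\mathbf e=(1,0,\dots,0)^\top$.

**Part 1: Orthogonal invariance.** The normal equations say that $M(1,-\hat\beta)^\top$ is a positive multiple of $\mathbf e$. So $R=v(\mathbf e)^\top\mathbf W$, where $v(u)=M^{-1}u/|M^{-1}u|$.

For $O\in O(n)$, replacing $\mathbf W$ by $O\mathbf W$ preserves its law and turns $R$ into $v(O^\top\mathbf e)^\top\mathbf W$. Hence $R\stackrel d=v(g)^\top\mathbf W$ for an independent standard normal vector $g$.

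Given $\mathbf W$, the vector $M^{-1}g$ has density $(2\pi)^{-n/2}\det M\,e^{-|My|^2/2}$. Integrating out the radius shows that $v(g)$ has density $\det M\,|Mv|^{-n}$ with respect to the uniform probability $dv$ on the sphere. Therefore
$$
\mathbf E[F(R)]=\int\mathbf E\Big[F(v^\top\mathbf W)\frac{\det M}{|Mv|^n}\Big]dv=\mathbf E\Big[F(W_0)\frac{\det M}{|M\mathbf e|^n}\Big],
$$
since by invariance the integrand does not depend on $v$. It remains to show that
$$
\varrho(w):=\mathbf E\big[\det M\,|M\mathbf e|^{-n}\,\big|\,W_0=w\big]
$$
is given by (2.1).

**Part 2: Integrating out the regressors.** Let $a_0=\|w\|^2$ and $a_1=\langle w,Kw\rangle$. We use
$$
x^{-n/2}=\alpha_n\int_0^\infty t^{n/2-1}e^{-tx/2}dt,\qquad\alpha_n=\frac{2^{-n/2}}{\Gamma(n/2)}, \tag{2.2}
$$
with $x=|M\mathbf e|^2=a_0^2+\sum_{j\ge1}\langle w,W_j\rangle^2$. The weight $e^{-t\langle w,W_j\rangle^2/2}$ has mean $(1+ta_1)^{-1/2}$ and changes the covariance of $W_j$ to
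$$
K_t=K-t'\,Kw\otimes Kw,\qquad t'=\frac t{1+ta_1}.
$$
By Lemma A.1, the mean of $\det M$ under the weighted law is
$$
k!\,[z^k]\det(1+zK_t)\langle w,(1+zK_t)^{-1}w\rangle .
$$

Set $h_l=\langle w,K^l(1+zK)^{-1}w\rangle$, so that $h_0+zh_1=a_0$ and $h_1+zh_2=a_1$. The rank-one formulas for the determinant and the inverse give
$$
\det(1+zK_t)\langle w,(1+zK_t)^{-1}w\rangle=D(z)\big(h_0(1-zt'h_2)+zt'h_1^2\big)=D(z)\,\frac{h_0+ta_0h_1}{1+ta_1}.
$$
Since $[z^k]\,D(z)/(1+z\lambda_i)=e_k^{(i)}$, we arrive at
$$
\varrho(w)=\alpha_nk!\int_0^\infty\frac{t^{n/2-1}e^{-ta_0^2/2}}{(1+ta_1)^{(n+1)/2}}\big(\langle w,Tw\rangle+ta_0\langle w,KTw\rangle\big)\,dt .
$$

**Part 3: Making the exponent quadratic.** Apply (2.2) with $n+1$ in place of $n$, and write its integration variable as $s^2/t$:
$$
(1+ta_1)^{-(n+1)/2}=2\alpha_{n+1}\,t^{-(n+1)/2}\int_0^\infty s^ne^{-s^2/(2t)-s^2a_1/2}\,ds .
$$
The remaining powers of $t$ are $t^{-3/2}$ and $t^{-1/2}$, for every $n$. Both integrals over $t$ are given by Lemma A.2. By Tonelli's theorem, $\varrho(w)$ equals the right side of (2.1) multiplied by $2\sqrt{2\pi}\,\alpha_n\alpha_{n+1}k!$. This constant is $1$ by the duplication formula. $\square$

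### 2.2. Finite Samples

**Corollary 2.3.** *In finite dimensions, let $\mathsf Q$ be a symmetric matrix and $\mathsf L_s=(1+sK)^2-2i\mathsf QK$. Then*
$$
\mathbf E\big[e^{i\langle R,\mathsf QR\rangle}\big]=\int_0^\infty s^k\det(\mathsf L_s)^{-1/2}\operatorname{tr}\big((1+sK)TK\mathsf L_s^{-1}\big)\,ds,
$$
*where the square root is continued from $\mathsf Q=0$.*

*Proof.* Insert (2.1) and evaluate the Gaussian integral for each $s$. $\square$

Consider Gaussian random walks started at zero, with any nonsingular innovation covariance. A triangular change of variables makes them independent and standard, and it only rescales the residual. The Dickey–Fuller coefficient and the Durbin–Watson statistic of the residuals are ratios of quadratic forms. Corollary 2.3 and one Fourier inversion therefore give their exact finite-sample null laws.

## 3. The Laplace Transform and Distribution Functions of the Test Statistics

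We return to detrended Brownian motion. The statistics involve the endpoint values of $R$, so we need the endpoint values of the eigenfunctions. These all have the same modulus.

### 3.1. The Spectrum

Let $\mathcal V=\{-\frac12\}$ if $r=-1$ and $\mathcal V=\{r-\frac12,r+\frac12\}$ if $r\ge0$, and put $m=|\mathcal V|$. For $r\ge0$ we abbreviate the subscripts $\nu=r\pm\frac12$ to $\pm$.

**Lemma 3.1.** *The positive eigenvalues of $K$ form $m$ families indexed by $\nu\in\mathcal V$. Family $\nu$ consists of the numbers $(mj)^{-2}$, where $j$ runs over the positive zeros of $J_\nu$. For $r\ge0$, the eigenfunctions of one family are even about $\frac12$ and those of the other are odd. In all cases $\phi_i(1)^2=2$.*

The proof is in Appendix B. We write $i\in\nu$ when $\lambda_i$ belongs to family $\nu$. By the product formula for $I_\nu$, we have $D=\prod_\nu D_\nu$ with
$$
D_\nu(x^2)=\Gamma(\nu+1)\Big(\frac x{2m}\Big)^{-\nu}I_\nu\Big(\frac xm\Big),\qquad
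\ell_\nu(x^2):=\frac{D_\nu'}{D_\nu}(x^2)=\frac{I_{\nu+1}(x/m)}{2mx\,I_\nu(x/m)}. \tag{3.1}
$$
These functions are elementary. With $h=x/2$, the three standard cases are as follows.

| Case | Factors of $D(x^2)$ |
|---|---|
| $r=-1$ | $\cosh x$ |
| $r=0$ | $D_-=\cosh h$ and $D_+=\sinh h/h$ |
| $r=1$ | $D_-=\sinh h/h$ and $D_+=3(h\cosh h-\sinh h)/h^3$ |

The number of regressors enters through one more elementary function,
$$
\chi_\nu(x):=\sum_{i\in\nu}\frac{x\lambda_ie_k^{(i)}}{1+x^2\lambda_i}=x^{1-2k}\big([D]_k\,\ell_\nu-[D\ell_\nu]_{k-1}\big)(x^2). \tag{3.2}
$$
To see the equality, put $D^{(i)}=D/(1+z\lambda_i)$. Then $[D]_k=(1+z\lambda_i)[D^{(i)}]_{k-1}+e_k^{(i)}z^k$. Multiply by $\lambda_i/(1+z\lambda_i)$ and sum over $i\in\nu$.

### 3.2. The Joint Laplace Transform

For $s>0$ and $\operatorname{Re}\theta\ge0$, set $q=\sqrt{2\theta}$ and $p=\sqrt{2\theta+4s}$, and define
$$
x=\frac{p+q}2,\qquad y=\frac{p-q}2,
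$$
$$
\Delta_\nu=D_\nu(x^2)D_\nu(y^2),\qquad G_\nu=\frac{\chi_\nu(x)+\chi_\nu(y)}{x+y},\qquad H_\nu=\Delta_\nu G_\nu .
$$
A dot denotes the derivative in $\theta$ at fixed $s$. This is the operator $(x\partial_x-y\partial_y)/(x^2-y^2)$.

**Theorem 3.2 (Joint Laplace transform).** *For $\operatorname{Re}\theta\ge0$ and $|\operatorname{Re}\eta|<\frac12$,*
$$
\Psi(\theta,\eta):=\mathbf E\big[e^{-\theta A-\eta X}\big]=\int_0^\infty s^k\,\frac{\mathcal N}{\mathcal D^{3/2}}\,ds .
$$
*If $r=-1$, then $\mathcal D=\Delta+2\eta\dot\Delta$ and $\mathcal N=H+2\eta\dot H$. If $r\ge0$, then*
$$
\mathcal D=\Delta_+\Delta_--16\eta^2\dot\Delta_+\dot\Delta_-,
$$
$$
\mathcal N=H_+\Delta_-+\Delta_+H_--16\eta^2\big(\dot H_+\dot\Delta_-+\dot\Delta_+\dot H_-\big).
$$
*The integral converges absolutely. The function $\mathcal D$ does not vanish, and its square root is the continuous branch that is positive for real $\theta$ and $\eta$.*

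*Proof.* **Part 1: Endpoint variables.** For a path $w$, let $U_\nu$ be the value at $1$ of its component in family $\nu$. If $r=-1$, then $U=w(1)$ and $X=U^2$. If $r\ge0$, then $U_\pm$ are the two numbers $\frac12(w(1)\pm w(0))$ in some order, and $X=4U_+U_-$. Mercer's theorem gives $U_\nu(W)=\sum_{i\in\nu}\phi_i(1)\langle W,\phi_i\rangle$ almost surely.

By Cauchy–Schwarz, $|X(R)|\le\sum_j(W_j(0)^2+W_j(1)^2)$. Each summand is a nonnegative Gaussian quadratic form with mean $2m\operatorname{tr}K\le1$. So $e^{\delta|X|}$ is integrable for $\delta<\frac12$, under the laws of both $R$ and $W$. This justifies Fubini's theorem and the differentiation below.

**Part 2: A Gaussian integral.** Since $xy=s$ and $x^2+y^2=2s+2\theta$,
$$
P_i:=(1+s\lambda_i)^2+2\theta\lambda_i=(1+x^2\lambda_i)(1+y^2\lambda_i),
$$
$$
\frac{1+s\lambda_i}{P_i}=\frac1{x+y}\Big(\frac x{1+x^2\lambda_i}+\frac y{1+y^2\lambda_i}\Big).
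$$
Put $b_i=(1+s\lambda_i)e_k^{(i)}$ and $c_i=\lambda_i/P_i$. Then
$$
\Delta_\nu=\prod_{i\in\nu}P_i,\qquad G_\nu=\sum_{i\in\nu}b_ic_i,\qquad v_\nu:=\frac{\dot\Delta_\nu}{\Delta_\nu}=2\sum_{i\in\nu}c_i. \tag{3.3}
$$
For real $\theta,\eta$ and for $\epsilon\ge0$, define
$$
\Phi(\epsilon)=\mathbf E\exp\Big(-(s+\theta)\|W\|^2-\frac{s^2}2\langle W,KW\rangle-\epsilon\langle W,(1+sK)TW\rangle-\eta X(W)\Big).
$$
Theorem 2.1 says that $\Psi=-\int_0^\infty s^k\Phi'(0)\,ds$.

Let $\Delta_\nu^\epsilon=\prod_{i\in\nu}(P_i+2\epsilon b_i\lambda_i)$. The first three terms of the exponent are diagonal in the basis $\phi_i$, and they define a weight of mean $\prod_\nu(\Delta_\nu^\epsilon)^{-1/2}$. Under the weighted law, the $U_\nu$ are independent centred normal variables. Their variances are $v_\nu^\epsilon=\dot\Delta_\nu^\epsilon/\Delta_\nu^\epsilon$, because $\phi_i(1)^2=2$. The mean of $e^{-\eta X}$ under this law is $(1+2\eta v^\epsilon)^{-1/2}$ if $r=-1$, and $(1-16\eta^2v_+^\epsilon v_-^\epsilon)^{-1/2}$ if $r\ge0$.

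Thus $\Phi(\epsilon)$ is $\mathcal D^{-1/2}$ with $\Delta_\nu$ replaced by $\Delta_\nu^\epsilon$. At $\epsilon=0$ we have $\partial_\epsilon\Delta_\nu^\epsilon=2H_\nu$, so
$$
\Phi(0)^2\mathcal D=1,\qquad-\Phi'(0)=\mathcal N\,\Phi(0)^3 .
$$
Both identities extend to the stated complex range by analyticity and continuity. $\square$

**Remark 3.3 (White's formula).** For $r=-1$,
$$
\mathcal D=\frac{\cosh p+\cosh q}2+\eta\Big(\frac{\sinh p}p+\frac{\sinh q}q\Big).
$$
If $k=0$, then $\partial_sP_i=2b_i\lambda_i$ and so $\mathcal N=\frac12\partial_s\mathcal D$. The integral reduces to $(\cosh q+2\eta\sinh q/q)^{-1/2}$, which is the formula of [Whi58].

### 3.3. The Distribution Functions

**Corollary 3.4 (Null distributions).** *Let $c>0$, $\varepsilon\in\{1,-1\}$ and $0<\delta<\frac12$. Then*
$$
\mathbf P(\varepsilon Z_\alpha\le-c)=\frac1{2\pi i}\int_{\delta-i\infty}^{\delta+i\infty}e^{\varepsilon\eta}\,\Psi(2c\eta,\varepsilon\eta)\,\frac{d\eta}\eta,
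$$
$$
\mathbf P(\varepsilon Z_t\le-c)=\frac c{2\pi^{3/2}i}\int_{\delta-i\infty}^{\delta+i\infty}\int_0^\infty e^{\eta(\varepsilon-c^2/h)}\,\Psi(h\eta,\varepsilon\eta)\,\frac{dh}{h^{3/2}}\,\frac{d\eta}{\sqrt\eta},
$$
*where the integrals over $\eta$ are principal values.*

*Proof.* The two events are $\{\varepsilon X+2cA\le\varepsilon\}$ and $\{\varepsilon X+2c\sqrt A\le\varepsilon\}$. Neither random variable has atoms. Indeed, by Theorem 2.1 it suffices to check this for $W$. Given all coordinates of $W$ but the first, each variable is almost surely a nonconstant analytic function of that coordinate.

Lemma A.3 now gives the first formula. For the second, Lemma A.2 and analytic continuation give
$$
e^{-2c\eta\sqrt A}=c\sqrt{\eta/\pi}\int_0^\infty h^{-3/2}e^{-\eta(hA+c^2/h)}\,dh,\qquad\operatorname{Re}\eta>0 .
$$
Multiply by $e^{-\varepsilon\eta X}$, take expectations, and apply Lemma A.3. $\square$

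## 4. Tail Asymptotics

The tests reject for large negative values, so small $p$-values are determined by the left tails.

### 4.1. The Rejection Tails

Put $\mu=0$ if $r=-1$ and $\mu=r+\frac12$ otherwise. Let $C_D=\lim_{x\to\infty}x^{2\mu}e^{-x}D(x^2)$, which equals $\frac12,\frac12,6$ for $r=-1,0,1$. Define
$$
\kappa_\nu(y)=y+m\big(\nu+\tfrac12\big)+2my^2\ell_\nu(y^2),\qquad\omega_\nu(y)=\frac{e_k}{2m}+\chi_\nu(y),
$$
and, for $u\in\mathbb R^m$,
$$
\Theta(u)=\frac{(m/2\pi)^{m/2}}{\sqrt{C_D}}\int_0^\infty\frac{y^ke^{-y/2}}{\sqrt{D(y^2)}}\,e^{-\frac m2\sum_\nu\kappa_\nu u_\nu^2}\sum_\nu\big(\omega_\nu+m^2u_\nu^2\,(y\omega_\nu)'\big)\,dy .
$$
By (3.2), $y\omega_\nu(y)$ is increasing, so $\Theta>0$.

**Theorem 4.1 (Rejection tails).** *As $c\to\infty$,*
$$
\mathbf P(Z_\alpha\le-c)\sim\frac{4\pi^{(m-1)/2}}{\sqrt3}\,\Theta(0)\,c^{k+\mu-1/2}e^{-c/4},\qquad
\mathbf P(Z_t\le-c)\sim C_{k,r}\,c^{2k+2r+1}e^{-c^2/2},
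$$
*where $C_{k,-1}=2^{k+1/2}\Theta(0)$ and, for $r\ge0$,*
$$
C_{k,r}=2^{k+r+1/2}\int_{\mathbb R}\frac{\Theta(\sigma/2,\sigma/2)}{(1+\sigma^2)^{k+r+1}}\,d\sigma .
$$

We defer the proof to Section 4.3.

**Remark 4.2 (Comparison with simulation).** This remark is a numerical illustration and is not used in the proofs. For $k=r=0$, the constant is $2\sqrt e\operatorname{erfc}(1/\sqrt2)\approx1.046$. At the simulated 5% and 1% points $c=2.862$ and $c=3.430$ of [Mac10], the asymptotic formula gives $0.050$ and $0.010$.

For one regressor and a constant, a coarse quadrature gives $C_{1,0}\approx0.29$. The simulated 10%, 5% and 1% points are $3.044$, $3.336$ and $3.896$. Dividing each level by $c^3e^{-c^2/2}$ gives $0.365$, $0.352$ and $0.335$. Linear extrapolation in $c^{-2}$ gives $0.29$.

### 4.2. Conditioning on the Endpoints

Write $\mathbf P(A\le a,\ U\in du)=F(a,u)\,du$ and $f(\theta,u)=\int e^{-\theta a}F(da,u)$. We use the version of $F$ given by Theorem 2.1 and Gaussian conditioning.

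Under the weighted Gaussian law in the proof of Theorem 3.2, with $\epsilon=0$, coordinate $i\in\nu$ has variance $c_i$. Given $U=u$, its second moment is $c_i-2c_i^2/v_\nu+2c_i^2u_\nu^2/v_\nu^2$. Since $\dot G_\nu=-2\sum_{i\in\nu}b_ic_i^2$, for $\theta\ge0$ we get
$$
f(\theta,u)=\int_0^\infty s^k\prod_\nu\frac{e^{-u_\nu^2/(2v_\nu)}}{\sqrt{2\pi v_\nu\Delta_\nu}}\;\sum_\nu\Big(G_\nu+\frac{\dot G_\nu}{v_\nu}-\frac{u_\nu^2\dot G_\nu}{v_\nu^2}\Big)\,ds. \tag{4.1}
$$

Put $N=1+m|u|^2$ and $\gamma=k+\mu+m/2$. We regard $X$ as a function of $u$, and note that $N\ge1+|X|$. In the bounds below, the term $u_+^2$ is omitted when $r=-1$.

**Lemma 4.3.** *There is $L\ge4$ such that, for $|q|\ge L$ and $|\arg q|<\pi/4$,*
$$
f(q^2/2,u)=q^\gamma e^{-Nq/2}\,\Theta_q(u),\qquad|\Theta_q(u)|\le C(1+|u|^2)\,e^{-2u_+^2+C|u|^2/|q|}.
$$
*Moreover $\Theta_q\to\Theta$ locally uniformly as $|q|\to\infty$ in this sector.*

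*Proof.* Let $x\to\infty$ with $|\arg x|\le\pi/3$. Hankel's expansion of $I_\nu$, together with (3.1) and (3.2), gives
$$
D(x^2)=C_Dx^{-2\mu}e^x\big(1+O(|x|^{-1})\big),
$$
$$
2mx^2\ell_\nu(x^2)=x-m\big(\nu+\tfrac12\big)+O(|x|^{-1}),\qquad\chi_\nu(x)=\frac{e_k}{2m}+O(|x|^{-1}).
$$
By Cauchy's estimate, $\chi_\nu'(x)=O(|x|^{-2})$ for $|\arg x|\le\pi/4$. In particular, $\kappa_\nu(y)-2y$, $\chi_\nu(y)$ and $y\chi_\nu'(y)$ are bounded on $[0,\infty)$.

For real $q>0$, substitute $s=y(y+q)$ in (4.1). Then $x=y+q$, $ds=(x+y)\,dy$, and
$$
v_\nu=2\,\frac{x^2\ell_\nu(x^2)-y^2\ell_\nu(y^2)}{q(x+y)},\qquad(x+y)\dot G_\nu=\frac{x\chi_\nu'(x)-y\chi_\nu'(y)-qG_\nu}{q(x+y)}. \tag{4.2}
$$
Now keep $y\ge0$ real and let $q$ be large in the sector. Uniformly in $y$,
$$
mv_\nu=\frac{q+2y-\kappa_\nu(y)+O(|q|^{-1})}{q(q+2y)},\qquad\text{so}\qquad\frac1{mv_\nu}=q+\kappa_\nu(y)+O\Big(\frac{1+y}{|q|}\Big).
$$
The second numerator in (4.2) is bounded, and for fixed $y$ it tends to $-(y\omega_\nu)'$. Hence $x+y$ times the sum in (4.1) is $O\big((1+y)(1+|u|^2)\big)$. It converges to the sum in the definition of $\Theta$.

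It follows that the integrand in $y$, divided by $q^\gamma e^{-Nq/2}$, converges to that of $\Theta$. Since $\kappa_\nu(y)\ge y+m(\nu+\frac12)$, for $L$ large its modulus is at most
$$
C(1+y)^Ce^{-y/2}(1+|u|^2)\,e^{-2u_+^2+C|u|^2/|q|}.
$$
The same estimates show that $v_\nu$ and $D(x^2)$ do not vanish. The integral over $y$ is therefore holomorphic in $q$, and it equals $f(q^2/2,u)$ by the identity theorem. Dominated convergence completes the proof. $\square$

**Lemma 4.4.** *Put $q_0=N/(2a)$ and $\Lambda=N^2/(4a)$. As $a\to0$, locally uniformly in $u$,*
$$
F(a,u)\sim\sqrt{\frac2{\pi\Lambda}}\;q_0^\gamma\,e^{-\Lambda/2}\,\Theta(u). \tag{4.3}
$$
*If $q_0\ge L$ and $1\le\Lambda_0\le\Lambda$, then*
$$
F(a,u)\le C\Lambda_0^{\gamma-1/2}e^{-\Lambda_0/2}\,e^{-(\Lambda-\Lambda_0)/4}\,(1+|u|^2)\,e^{-2u_+^2+C|u|^2/q_0}. \tag{4.4}
$$

*Proof.* Invert the Laplace transform along $\theta=q_0^2(1+i\tau)/2$. With $q=q_0\sqrt{1+i\tau}$, Lemma 4.3 gives the absolutely convergent integral
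$$
F(a,u)=\frac{q_0^\gamma}{2\pi}\int_{\mathbb R}(1+i\tau)^{\gamma/2-1}\exp\Big(\Lambda\Big(\frac{1+i\tau}2-\sqrt{1+i\tau}\Big)\Big)\Theta_q(u)\,d\tau .
$$
The function multiplying $\Lambda$ equals $-\frac12-\tau^2/8+O(|\tau|^3)$ near $0$. Its real part is at most $-\frac12-C^{-1}\min(\tau^2,|\tau|^{1/2})$ on $\mathbb R$. Rescaling $\tau$ by $\Lambda^{-1/2}$ and using dominated convergence gives (4.3).

The same argument bounds $F$ by $C\Lambda^{-1/2}q_0^\gamma e^{-\Lambda/2}\sup_\tau|\Theta_q(u)|$. This implies (4.4), because $q_0\le2\Lambda$ and $|q|\ge q_0$. $\square$

### 4.3. Proof of the Tail Asymptotics

*Proof of Theorem 4.1.* Each probability has the form $\int_{\{X<1\}}F(a(u),u)\,du$.

**Part 1: The coefficient statistic.** Here $a=(1-X)/(2c)$. Hence $q_0\ge c$ and
$$
\Lambda=\frac{cN^2}{2(1-X)}\ge\frac c2+\frac{cm|u|^2}2 .
$$
Rescale $u$ by $c^{-1/2}$. The bound (4.4) with $\Lambda_0=c/2$ permits dominated convergence, and (4.3) gives
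$$
\mathbf P(Z_\alpha\le-c)\sim\frac2{\sqrt{\pi c}}\,c^{\gamma-m/2}e^{-c/4}\,\Theta(0)\int_{\mathbb R^m}e^{-(2m|u|^2+X(u))/4}\,du .
$$
The last integral is $2\pi^{m/2}/\sqrt3$ for both $m=1$ and $m=2$.

**Part 2: The $t$-statistic for $r=-1$.** For any $r$, we now have $a=(1-X)^2/(4c^2)$. Let $\zeta=\sum_\nu u_\nu$, which is the value of $R(1)$, and let $q_*=2c^2/(1-X)$. Since $N=1-X+2\zeta^2$,
$$
q_0=q_*\frac N{1-X}\ge q_*,\qquad\Lambda=c^2+2q_*\zeta^2+\frac{q_*^2\zeta^4}{c^2}. \tag{4.5}
$$
If $r=-1$, then $u=\zeta$ and $q_*\ge2c^2$. Rescale $\zeta$ by $c^{-1}$ and use (4.4) with $\Lambda_0=c^2$. This gives
$$
\mathbf P(Z_t\le-c)\sim\sqrt{2/\pi}\;c^{-2}(2c^2)^\gamma e^{-c^2/2}\,\Theta(0)\int_{\mathbb R}e^{-2\zeta^2}d\zeta,
$$
which is the claim, since $\gamma=k+\frac12$.

**Part 3: The $t$-statistic for $r\ge0$, main region.** Put $\sigma=u_+-u_-$, so that $X=\zeta^2-\sigma^2$ and $du=\frac12d\zeta\,d\sigma$. We have $\zeta^2+2u_+^2\ge|u|^2/2$ and $q_*\ge2c^2/(1+\sigma^2)$.

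Enlarge $L$ so that $C/L\le\frac14$ in (4.4). On $\{q_*\ge L\}$, (4.4) and (4.5) then give
$$
F(a,u)\le Cc^{2\gamma-1}e^{-c^2/2}\exp\Big(-\frac{c^2\zeta^2}{2(1+\sigma^2)}-\frac{\sigma^2}{16}\Big).
$$
Rescale $\zeta$ by $c^{-1}$ and keep $\sigma$ fixed. By dominated convergence and (4.3), this region contributes asymptotically
$$
\frac{e^{-c^2/2}}{\sqrt{2\pi}\,c^2}\iint\Big(\frac{2c^2}{1+\sigma^2}\Big)^\gamma e^{-2\zeta^2/(1+\sigma^2)}\,\Theta\Big(\frac\sigma2,-\frac\sigma2\Big)\,d\zeta\,d\sigma .
$$
Here $\gamma=k+r+\frac32$, and $\Theta$ is even in each variable. The expression therefore equals $C_{k,r}c^{2k+2r+1}e^{-c^2/2}$.

**Part 4: The remaining region.** Since $2k+2r+1\ge1$, it suffices to show that $\{q_*<L\}$ contributes $O(e^{-c^2/2})$.

Let $0\le q\le L$ and $\theta=q^2/2$. The formulas (3.3) give the following bounds:

- $G_\nu\le e_k\operatorname{tr}K$ and $|\dot G_\nu|\le v_\nu G_\nu$;
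- $1/v_\nu\le C(1+s)^2$ and $v_\nu\le v_\nu^0:=2\ell_\nu(q^2)$;
- $\prod_\nu\Delta_\nu\ge D(s)^2$, and $D(s)$ grows faster than any power of $s$.

Inserting them into (4.1) gives
$$
f(q^2/2,u)\le C(1+|u|^2)\exp\Big(-\sum_\nu\frac{u_\nu^2}{2v_\nu^0}\Big).
$$
By (3.1) and the recurrence $I_\nu(h)-I_{\nu+2}(h)=2(\nu+1)I_{\nu+1}(h)/h$,
$$
4q^2v_+^0v_-^0=\frac{I_{r+3/2}(q/2)}{I_{r-1/2}(q/2)}<1 .
$$
So the quadratic form $\sum_\nu u_\nu^2/(2v_\nu^0)+qX/2$ is positive definite. By compactness it is at least $\delta|u|^2$ for some $\delta>0$ and all $q\in[0,L]$.

Take $q=q_*$. Then $q_*^2a/2=c^2/2$ and $q_*X/2=q_*/2-c^2$. Markov's inequality gives
$$
F(a,u)\le e^{c^2/2}f(q_*^2/2,u)\le C(1+|u|^2)\,e^{-c^2/2-\delta|u|^2}.
$$
Integrating over $u$ completes the proof. $\square$

## 5. Conclusion and Future Directions

We have determined the limiting null laws of the Engle–Granger and Phillips–Ouliaris statistics $Z_\alpha$ and $Z_t$, and their rejection tails, for any number of regressors and any polynomial trend.

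### 5.1. Interpretation

The operator $(1+SK)^{-1}$ maps a response to its residual in kernel ridge regression with penalty $1/S$. By Corollary 2.2, regressing a Gaussian path on $k$ independent copies and then normalising has the same effect in law as ridge regression with a random penalty, apart from one size-biased coordinate. For detrended Brownian motion, this filter damps the frequencies below order $\sqrt S$. This explains why a spurious residual appears to revert to its mean.

### 5.2. Future Directions

**Power.** Theorem 2.1 applies whenever the series are independent with a common covariance, for example with a common local-to-unity root. Under cointegrated alternatives the covariances differ, and the invariance in Part 1 of its proof is lost.

**System tests.** Johansen's statistics depend on whole matrices of Brownian functionals rather than on a single residual. Our results do not give their laws.

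## Appendix A. Auxiliary Results

**Lemma A.1 (Expected Gram determinant).** *Let $Y_1,\dots,Y_k$ be i.i.d. centred Gaussian with trace class covariance $\Sigma$, and let $w\ne0$. Then*
$$
\mathbf E\det\operatorname{Gram}(w,Y_1,\dots,Y_k)=k!\,[z^k]\det(1+z\Sigma)\langle w,(1+z\Sigma)^{-1}w\rangle .
$$

*Proof.* Let $\Pi$ be the projection onto $w^\perp$. The determinant equals $\|w\|^2\det\operatorname{Gram}(\Pi Y_1,\dots,\Pi Y_k)$. By Cauchy–Binet in an eigenbasis of $\Pi\Sigma\Pi$, its mean is $\|w\|^2k!\,[z^k]\det(1+z\Pi\Sigma\Pi)$. Cramer's rule gives
$$
\|w\|^2\det(1+z\Pi\Sigma\Pi)=\det(1+z\Sigma)\langle w,(1+z\Sigma)^{-1}w\rangle.\qquad\square
$$

The next two lemmas are classical.

**Lemma A.2 (Inverse Gaussian integrals).** *For $a,s>0$,*
$$
s\int_0^\infty t^{-3/2}e^{-(a^2t+s^2/t)/2}dt=a\int_0^\infty t^{-1/2}e^{-(a^2t+s^2/t)/2}dt=\sqrt{2\pi}\,e^{-as}.
$$

**Lemma A.3 (Laplace inversion).** *If $\delta>0$, $\mathbf E[e^{-\delta Y}]<\infty$ and $\mathbf P(Y=y)=0$, then*
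$$
\mathbf P(Y\le y)=\lim_{l\to\infty}\frac1{2\pi i}\int_{\delta-il}^{\delta+il}e^{\eta y}\,\mathbf E[e^{-\eta Y}]\,\frac{d\eta}\eta .
$$

## Appendix B. Proof for the Spectrum

*Proof of Lemma 3.1.* For $r=-1$ the eigenfunctions are $\sqrt2\sin((i-\frac12)\pi t)$, and the claim is immediate. Let $r\ge0$, and let $\mathcal P_r$ denote the polynomials of degree at most $r$, with $\mathcal P_{-1}=\{0\}$. The process $B(1-t)-B(1)$ is a Brownian motion and constants are projected out. So $K$ commutes with reflection about $\frac12$, and we may take each eigenfunction to be even or odd.

**Part 1: Eigenvalues.** Put $\psi(t)=\int_t^1\phi$. For $\phi\perp\mathcal P_r$, the function $K\phi$ is the detrended version of $\int_0^t\psi$. Hence $K\phi=\lambda\phi$ with $\lambda>0$ is equivalent to
$$
\psi(0)=\psi(1)=0,\qquad\psi\perp\mathcal P_{r-1},\qquad\psi+\lambda\psi''\in\mathcal P_{r-1}.
$$
Let $h=1/(2\sqrt\lambda)$. Given the parity, the last two conditions say that $\psi$ is a multiple of $\cos(h(2t-1))$ or $\sin(h(2t-1))$, minus its projection onto $\mathcal P_{r-1}$.

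We use the expansion $e^{ih\xi}=\sum_l(2l+1)i^lj_l(h)P_l(\xi)$ in Legendre polynomials, where $j_l(h)=\sqrt{\pi/(2h)}\,J_{l+1/2}(h)$. Let $l_0\in\{r,r+1\}$ have the parity of $\psi$. Since $(2l+1)j_l=h(j_{l-1}+j_{l+1})$, the value $\psi(1)$ is a nonzero multiple of the telescoping sum
$$
\sum_{l=l_0,\,l_0+2,\dots}(2l+1)i^lj_l(h)=i^{l_0}h\,j_{l_0-1}(h).
$$
The boundary condition is therefore $J_{l_0-1/2}(h)=0$. This gives the two families.

**Part 2: Endpoint values.** Let $\|\phi\|=1$, so that $\|\psi\|^2=\langle\phi,K\phi\rangle=\lambda$. We have $\lambda\phi'-\psi\in\mathcal P_{r-1}$ and $\phi\perp\mathcal P_r$. Hence
$$
\lambda\int_0^1\big(t-\tfrac12\big)\phi\phi'\,dt=\int_0^1\big(t-\tfrac12\big)\phi\psi\,dt=-\int_0^1\big(t-\tfrac12\big)\psi\psi'\,dt=\frac\lambda2 .
$$
Integration by parts shows that the left side is $\lambda\big(\frac14(\phi(0)^2+\phi(1)^2)-\frac12\big)$. So $\phi(0)^2+\phi(1)^2=4$, and parity gives $\phi(1)^2=2$. $\square$
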